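# Self-shrinkers of linear volume growth need not be cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wei proved that a noncompact properly immersed self-shrinker has at least linear volume growth. Products of a compact shrinker with a line attain this rate. We construct shrinkers of linear volume growth that are not products. For each large $m$ there is a connected shrinking surface in $\mathbb R^4$, embedded away from one point, with $2m$ ends, each asymptotic to a round cylinder. Thus the codimension-two analogue of Ilmanen's cylinder rigidity conjecture fails for properly immersed surfaces. In every large dimension we construct a properly embedded shrinker of linear volume growth with four cylindrical ends. We also obtain closed Lagrangian shrinkers of higher genus in $\mathbb C^2$.

## 1. Introduction

A *self-shrinker* is an immersion $x:M^n\to\mathbb R^d$ with $\vec H=-x^\perp$. Dilation by $\sqrt2$ gives the normalization of [LW]. We write $S^1$ for the unit circle. Given a compact shrinker $S\subset e^\perp$, an end $\mathcal E$ is *asymptotic to* $\mathbb R_+e\times S$ if the translates $\mathcal E-\tau e$ converge locally smoothly, with multiplicity one, to $\mathbb Re\times S$ as $\tau\to\infty$.

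### Previous results

For large $R$, a noncompact properly immersed shrinker satisfies
$$cR\le \operatorname{Vol}(M\cap B_R)\le CR^n .$$
The upper bound is due to Ding–Xin [DX] (see also Cheng–Zhou [CZ]), and the lower bound to Li–Wei [LW]. The natural rigidity question is whether linear growth forces $M$ to be a cylinder $\mathbb R\times S$.

Ilmanen [Il] conjectured that a complete embedded shrinker in $\mathbb R^3$ with one cylindrical end is the round cylinder. See [Ha, §5] for the role of this open problem. The existing results all support rigidity:

- The conjecture holds under rotational symmetry (Kleene–Møller [KM]) and in genus zero (Brendle [Br]).
- It holds if the end converges to infinite order (L. Wang [W1]). Wang also constructed non-cylindrical ends converging at a finite rate, but these have boundary.
- Round cylinders are isolated among shrinkers, in codimension one [CIM] and in higher codimension [CM].

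Moreover, each end of a properly embedded shrinker of finite topology in $\mathbb R^3$ is conical or cylindrical [W2]. For such surfaces, Ilmanen's conjecture therefore implies rigidity in the Li–Wei theorem.

To my knowledge, no connected proper shrinker of linear volume growth other than a product was known, in any dimension or codimension. Nor was any connected complete shrinker with a round cylindrical end known, other than the cylinder.

### New results

**Theorem A.** *For every sufficiently large integer $m$ there is a connected, oriented, properly immersed Lagrangian self-shrinker $\Sigma_m\to\mathbb C^2$ with the following properties.*

1. *It has genus $(m-1)(m-2)/2$ and $2m$ ends. These are asymptotic to the round half-cylinders $e^{2\pi ik/m}\mathbb R_+\times S^1$ and $S^1\times e^{2\pi ik/m}\mathbb R_+$, $0\le k<m$.*
2. *It is embedded except at the origin, where $m$ smooth sheets meet pairwise transversally.*
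3. $\operatorname{Area}(\Sigma_m\cap B_R)=4\pi mR+O(1)$.

**Theorem B.** *For every sufficiently large $n$ there is a connected, properly **embedded** Lagrangian self-shrinker $M^n\subset\mathbb C^n$ with exactly four ends, asymptotic to $i^k\mathbb R_+\times(S^1)^{n-1}$, $0\le k<4$. It satisfies $\operatorname{Vol}(M\cap B_R)=4(2\pi)^{n-1}R+O(1)$.*

A connected product with $\mathbb R$ has at most two ends, so these examples are not even homeomorphic to such products. The shrinkers $\Sigma_m\times(S^1)^{n-2}$ show that linear volume growth is non-rigid in every dimension $n\ge2$, and that it allows arbitrarily many ends.

The closed Lagrangian shrinkers in $\mathbb C^2$ that I know of in the literature [An, LeW, JLT, CL, T] all have Euler characteristic zero. Our method gives others.

**Theorem C.** *For every sufficiently large even $m$ there is a closed connected immersed Lagrangian self-shrinker in $\mathbb C^2$ with Euler characteristic $m-3m^2$. In particular, there are closed oriented Lagrangian shrinkers of genus greater than one.*

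We do not settle Ilmanen's original conjecture in $\mathbb R^3$, and the thresholds for $m$ and $n$ are not explicit.

### The idea

On $S^1\times\mathbb R\ni(e^{is},t)$, the radial Jacobi field of size $t^2-1$ opens the cylinder into a cone or pinches it off. In a gluing construction, its coefficient would have to vanish exactly. For Lagrangian deformations, however, this field corresponds to the one-form $(t^2-1)\,ds$. That form is not closed, so the obstruction is absent.

We join explicit shrinkers lying over rays in the moment plane by a Lagrangian pair of pants. This way of building Lagrangians is due to Matessi [Ma] and Mikhalkin [Mi]. Chiu–Li–Lin [CLL] used it for special Lagrangians. As in [KKM], we impose a large finite symmetry group. Here it reduces the linear theory to the maximum principle.

Throughout, $\chi:\mathbb R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In the constructions, the constants $c,C>0$ are independent of the large parameter.

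## 2. A perturbation lemma

Let $J$ be multiplication by $i$. Write $z_j=\sqrt{\mu_j}\,e^{i\phi_j}$ and $\lambda=\langle Jz,dz\rangle=\sum\mu_j\,d\phi_j$. An immersion $x:M^n\to\mathbb C^n$ is Lagrangian if $x^*\lambda$ is closed. Its angle $\theta\in\mathbb R/\pi\mathbb Z$ is the argument of $dz_1\wedge\dots\wedge dz_n$ on a tangent basis. Its second fundamental form is the symmetric tensor $h(U_1,U_2,U_3)=\langle D_{U_1}U_2,JU_3\rangle$.

Since $\vec H=J\nabla\theta$ and $J(Jx)^\top=-x^\perp$, the shrinker equation is $d\theta=x^*\lambda$. For surfaces in $\mathbb C^2$ and an integer $N\ge1$, we consider more generally
$$d\theta=x^*\lambda_N,\qquad \lambda_N=\lambda-(N-1)\,d\phi_2. \tag{1}$$
Theorems A and C use $N=1$, and Theorem B uses $N=n-1$. Where $z_1z_2\ne0$, put
$$\Theta=\theta-\phi_1-\phi_2-\tfrac\pi2=\arg(d\log z_1\wedge d\log z_2)-\tfrac\pi2 \pmod \pi .$$
We take the representative in $(-\pi/2,\pi/2)$, since $\Theta$ will always be small. Then
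$$d\theta-x^*\lambda_N=d\Theta-(\mu_1-1)\,d\phi_1-(\mu_2-N)\,d\phi_2. \tag{2}$$

A *leg* with direction $d=(d_1,d_2)$ is a surface
$$\mu=(1,N)+\tau d,\qquad \phi=\phi^*+\sigma(d_2,-d_1).$$
On a leg, $d\log z_1\wedge d\log z_2$ is purely imaginary and $d\cdot\phi$ is constant. By (2), legs solve (1). For $N=1$ they are known Hamiltonian stationary shrinkers [LeW, CL]. Their metric is
$$\Big(\frac{d_1^2}{4\mu_1}+\frac{d_2^2}{4\mu_2}\Big)d\tau^2+(\mu_1d_2^2+\mu_2d_1^2)\,d\sigma^2. \tag{3}$$

Let $\Gamma$ be a finite group of isometries of the form $(\mu,\phi)\mapsto(\mu,v\pm\phi)$. Those with the minus sign are *reflections*. Suppose $\Gamma$ also acts on a surface $\Sigma$ without boundary, and that $x:\Sigma\to\mathbb C^2$ is an equivariant proper Lagrangian immersion. If $N>1$, assume $\mu_2\ge N/4$ on $\Sigma$.

A function $f$ is *odd* if $f\circ\gamma=\pm f$ for all $\gamma\in\Gamma$, with the sign of $\gamma$. Odd functions vanish on the union $Z\subset\Sigma$ of the fixed sets of the reflections. Let $b$ be the ambient gradient of $\Psi=\frac12|z|^2-(N-1)\log|z_2|$, and put
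$$\beta=1+|b|,\qquad Pf=\Delta f-\langle b,\nabla f\rangle+2f .$$

**Lemma 1.** *For every $K\geq1$ there are $\delta_0,C>0$, depending only on $K$, with the following property. Let $\ell,w$ be positive continuous functions on $\Sigma$, and let $\rho=\ell/\beta$. Assume:*

- **(H1)** *$\ell\le1$, $w\le K\beta^{-4}$, and $\rho^{j+1}|\nabla^jh|\le K$ for $j\le3$. Each of $\ell,\beta,w$ varies by a factor at most $K$ on every intrinsic ball $B(p,\rho(p)/K)$.*
- **(H2)** *There is $W\in C^2(\Sigma\setminus Z)$ with $0\le W\le K\ell^2w$ and $PW\le-w$.*
- **(H3)** *$d\theta-x^*\lambda_N=dE$, where $E$ is odd and $|E|+\rho|\nabla E|\le\delta w$ for some $\delta\le\delta_0$.*

*Then there is a smooth equivariant proper Lagrangian immersion $X:\Sigma\to\mathbb C^2$ solving (1), with*
$$|X-x|\le C\delta\,\ell\beta w,\qquad |dX-dx|\le C\delta\,\beta^2w. \tag{4}$$

*Proof.* **The scalar equation.** For a tangent field $V$, put $X=x+JV$. Let $h_V$ be the endomorphism associated with $h(V,\cdot,\cdot)$. Direct calculation gives
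$$dX=I-h_V+J\nabla V,\qquad X^*\lambda=x^*\lambda+d\langle x,V\rangle-2V^\flat+h(V,V,\cdot).$$
Given $f$ with $|h||\nabla f|$ small, let $V$ be the unique small solution of the pointwise equation
$$V^\flat-\tfrac12h(V,V,\cdot)=df .$$
Then $X^*\lambda$ is closed. If also $\nabla V$ is small, $X$ is a Lagrangian immersion and $d\theta_X-X^*\lambda_N=d\mathcal F(f)$, where
$$\mathcal F(f)=E+\arg\det(I-h_V+i\nabla V)-\langle x,V\rangle+2f+(N-1)\arg\Big(1+\frac{iV_2}{x_2}\Big).$$
Here $V_2,x_2$ are second complex components, and the last term is absent if $N=1$. If $f$ is odd, then $X$ is equivariant and $\mathcal F(f)$ is odd. We have $\mathcal F(f)=E+Pf+Q(f)$ with
$$\begin{aligned}Q(f)={}&\big[\arg\det(I-h_V+i\nabla V)-\Delta f\big]-\langle b,V-\nabla f\rangle\\&+(N-1)\big[\arg(1+iV_2/x_2)-\operatorname{Re}(V_2/x_2)\big].\end{aligned}$$

**The nonlinear estimate.** Fix a small $\kappa=\kappa(K)$. Let $|f|_{k,p}$ be the $C^{k,1/2}$ norm on $B(p,\kappa\rho(p))$, in the metric dilated by $1/\rho(p)$. Define
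$$\|f\|_2=\sup_p\frac{|f|_{2,p}}{\ell^2w(p)},\qquad \|F\|_0=\sup_p\frac{|F|_{0,p}}{w(p)} .$$
After this dilation, $Q(f)$ is a smooth function of the 2-jet of $\rho(p)^{-2}f$ that vanishes to second order at zero. Its coefficients are bounded in $C^1$, by (H1) and the inequalities $\rho|b|\le1$, $|Db|\le5$ and $N-1\le4\mu_2$. Hence, for small jets,
$$|Q(f)-Q(f')|_{0,p}\le C\rho(p)^{-4}\big(|f|_{2,p}+|f'|_{2,p}\big)|f-f'|_{2,p}.$$
Now $\rho^{-2}\ell^2w=\beta^2w\le K$ and $(\beta^2w)^2\le Kw$. Therefore, on a small ball in $\|\cdot\|_2$,
$$\|Q(f)-Q(f')\|_0\le C\big(\|f\|_2+\|f'\|_2\big)\|f-f'\|_2. \tag{5}$$

**The linear estimate.** Exhaust $\Sigma$ by smooth compact invariant domains $\Sigma^j$. Suppose $f$ is odd, vanishes on $\partial\Sigma^j$, and satisfies $|Pf|\le w$. We claim that $|f|\le W$ off $Z$.

For small $\tau>0$, the function $W_\tau=(1+\sqrt\tau)W+\tau$ satisfies $PW_\tau<-w$ on $\Sigma^j\setminus Z$. The quotient $f/W_\tau$ tends to zero at $Z\cup\partial\Sigma^j$. If its maximum were $a\ge1$, then $f-aW_\tau$ would have an interior maximum equal to zero. This contradicts $P(f-aW_\tau)>0$. Applying the same argument to $-f$ and letting $\tau\to0$ proves the claim.

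The Dirichlet problem for $P-3$ is invertible and commutes with $\Gamma$, so $P$ has index zero on odd functions. By the claim, $Pf_j=F$ has a unique odd solution vanishing on $\partial\Sigma^j$ for each odd $F$, and $|f_j|\le K\ell^2w\|F\|_0$.

Interior Schauder estimates at scale $\rho$ let us pass to a limit in $C^2_{\rm loc}$. Take this limit along a fixed free ultrafilter, so that it is linear in $F$. We obtain a right inverse $P^{-1}$ on odd functions with $\|P^{-1}F\|_2\le C\|F\|_0$.

**Conclusion.** By (5) and (H3), the map $f\mapsto-P^{-1}(E+Q(f))$ is a contraction of a ball of radius $C\delta$. Its fixed point solves the elliptic equation $\mathcal F(f)=0$, so it is smooth. The bound $\|f\|_2\le C\delta$ gives (4). ∎

**Ends.** Suppose an end of $x$ is an exact half-cylinder. Then (4) gives $X-x=O(|x|^{-3})$ and $dX-dx=O(|x|^{-2})$ on it. So the perturbation changes its volume in $B_R$ by $O(1)$.

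For an end $\mathcal E$ of a shrinker, $C^1$ convergence to a cylinder implies smooth convergence. Indeed, the mean curvature flows $\sqrt{-2t}\,\mathcal E-\tau e$, $-1\le t\le-\frac14$, converge locally in $C^1$ to the shrinking cylinder. Their Gaussian density ratios at small scales are therefore close to one. White's local regularity theorem [Wh] then bounds their curvature, and hence all its derivatives.

## 3. Proof of Theorems A and C

Here $N=1$, and $o(1)$ refers to $m\to\infty$. We use three vectors with sum zero:
$$(d^1,d^2,d^3)=\begin{cases}\big((1,0),(0,1),(-1,-1)\big)&\text{for Theorem A},\\ \big((2,-1),(-1,2),(-1,-1)\big)&\text{for Theorem C}.\end{cases}$$
Let $\mathsf D=\det(d^1,d^2)$, which equals $1$ or $3$ respectively.

### 3.1. The pair of pants

For $(\Xi,\Phi)\in\mathbb R^2\times\mathbb R^2$, write $\Xi=(a_1d^1+a_2d^2)/\mathsf D$ and $\alpha_k=d^k\cdot\Phi$. Define
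$$Y=\{e^{-a_1+i\alpha_2}+e^{-a_2-i\alpha_1}=1\}.$$
The function $t=e^{-a_1+i\alpha_2}$ makes $Y$ the universal abelian cover of $\mathbb C\setminus\{0,1\}$. The deck group is the lattice $\Lambda=\{v:d^k\cdot v\in2\pi\mathbb Z\text{ for all }k\}$, which contains $2\pi\mathbb Z^2$. The surface $Y$ is invariant under $\Phi\mapsto v\pm\Phi$ for $v\in\Lambda$.

The fixed curves of the reflections form the set $\{t\in\mathbb R\}$, and $\Phi$ is constant on each of them. They cut $Y$ into simply connected *chambers*, each with three boundary curves. The oscillation of $\Phi$ on a chamber is bounded.

On $Y$ we have $d(a_1-i\alpha_2)\wedge d(a_2+i\alpha_1)=0$. The imaginary and real parts of this identity say that
$$\sum d\Xi_j\wedge d\Phi_j=0,\qquad d\Xi_1\wedge d\Xi_2=d\Phi_1\wedge d\Phi_2 .$$
So $Y$ is Lagrangian, with constant angle $\pi/2$, in the flat space with complex coordinates $\Xi+i\Phi$. In particular it is minimal. After a real rotation, each tangent plane is $e^{i\gamma_1}\mathbb R\times e^{i\gamma_2}\mathbb R$ with $\gamma_1+\gamma_2\equiv\pi/2\pmod\pi$. Consequently
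$$\Delta_Y\Phi=0,\qquad|\nabla\Phi|^2=1. \tag{6}$$

Near $t=0$ we have $a_2+i\alpha_1=-\log(1-t)$ modulo $2\pi i$. Similar formulas hold near $t=1$ and $t=\infty$. Thus for large $|\Xi|$, the surface $Y$ consists of one exponentially decaying periodic graph over each of the Lagrangian half-planes
$$\Xi\in\mathbb R_+d^k,\qquad d^k\cdot\Phi=\text{const}\in\begin{cases}2\pi\mathbb Z,&k=1,2,\\ \pi+2\pi\mathbb Z,&k=3.\end{cases}$$
In particular $Y$ has bounded geometry and a tubular neighbourhood of fixed width.

Each of these graphs is the gradient graph of a unique potential $\psi$ that decays exponentially with all derivatives. Replace $\psi$ by $\chi(|\Xi|/\log m)\psi$, with the cutoff evaluated on the half-plane. This gives a Lagrangian $Y_m$ with the same symmetries. It is uniformly $o(1)$-close to $Y$ in every $C^k$, and equals the half-planes for $|\Xi|\ge3\log m$.

The closed form $\Xi\cdot d\Phi$ vanishes on the flat parts of $Y_m$ and restricts to zero on the fixed curves. In a closed chamber, the union of these sets is connected. So the form has a unique primitive on the chamber that vanishes on that union. These primitives join to a smooth odd function $\Pi$ on $Y_m$, with $|\Pi|+|\nabla\Pi|=O(\log^2m)$.

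### 3.2. The approximate shrinker

Map $Y_m/2\pi m\mathbb Z^2$ to $\mathbb C^2$ by
$$\mu=(1,1)+2\Xi/m,\qquad\phi=\Phi/m,$$
keeping the part where $\mu_1,\mu_2>0$. The image is Lagrangian. Call the part $|\Xi|\le3\log m$ the *core*. The remainder consists of legs, which we complete as follows.

- For $d=(1,0)$ and $d=(0,1)$, the legs are the $2m$ half-cylinders of Theorem A.
- For $d=(-1,-1)$, they are $m$ punctured discs in the planes $z_2=e^{i\gamma}\bar z_1$, where $e^{im\gamma}=-1$. Add a centre to each disc.
- For $d=(-1,2)$, they are the parts $q>0$ of the surfaces $\big(qe^{i(2\sigma+\gamma)},\sqrt{3-2q^2}\,e^{i\sigma}\big)$, where $e^{im\gamma}=1$. Since $m$ is even, $\gamma$ and $\gamma+\pi$ both occur. These two legs join smoothly along $q=0$. The case $d=(2,-1)$ is symmetric.

We obtain a proper Lagrangian immersion $x$ of a connected surface $\Sigma$ without boundary. It is equivariant under the maps $\phi\mapsto v/m\pm\phi$, $v\in\Lambda$.

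For Theorem A, $Y/2\pi m\mathbb Z^2$ is the Fermat curve of degree $m$ with $3m$ punctures, and we have filled in $m$ of them. This gives the stated genus and number of ends.

For Theorem C, $Y/2\pi m\mathbb Z^2$ covers the thrice-punctured sphere with degree $3m^2$. We have filled in $m$ punctures and joined the others in pairs. So $\Sigma$ is closed, with Euler characteristic $m-3m^2$.

### 3.3. The hypotheses of Lemma 1

Take
$$\ell=\frac1m,\qquad w=\frac{|x|^2+1/m}{(1+|x|^2)^3}.$$

**(H1).** Near the core, $m^2$ times the Euclidean metric is $\sum(d\Xi_j^2/\mu_j+\mu_j\,d\Phi_j^2)$. This is $o(1)$-close to the flat metric in every $C^k$. Up to congruence, the legs lie in finitely many fixed surfaces of bounded geometry. Hence $|\nabla^jh|\le C_jm^{j+1}$. Since also $|\nabla w|\le C\sqrt m\,w$, (H1) holds.

**(H3).** By (2), we may take $E=\Theta-2\Pi/m^2$. This function is odd and vanishes outside the core. On the core, $w\asymp1$ and $|E|+m^{-1}|\nabla E|=o(1)$. So (H3) holds with $\delta=o(1)$.

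**(H2).** On each chamber, lift $\phi$ to $\mathbb R^2$, and let $\phi^0$ be the average of its values on the three boundary curves. Put
$$W_0=C_0m^{-2}-|\phi-\phi^0|^2,$$
with $C_0$ fixed so that $W_0\ge0$. This defines an invariant function on $\Sigma\setminus Z$. It is smooth across the circles $q=0$, because on both sides it is the same function of $\sigma$.

On the core, (6) gives $PW_0=-2+o(1)$. There we also have $|\nabla W_0|\le C/m$ and $|\nabla w|\le Cw$.

On the legs, (3) shows that $\phi$ is harmonic, that $|\nabla\phi|^2\ge c$, and that $\nabla\phi_j\perp\nabla|x|$. So there $PW_0\le-c$ and $\langle\nabla W_0,\nabla w\rangle=0$.

Finally, $|Pw|\le Cmw$ everywhere. Therefore
$$P(wW_0)=wPW_0+2\langle\nabla w,\nabla W_0\rangle+W_0(Pw-2w)\le(-c+C/m)\,w .$$
A fixed multiple of $wW_0$ satisfies (H2).

Lemma 1 now produces a shrinker $X$. This proves Theorem C, passing to the orientation cover if necessary for its last sentence. It also proves parts 1 and 3 of Theorem A.

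### 3.4. Self-intersections

It remains to prove part 2 of Theorem A. The centres of the discs are fixed by $\operatorname{diag}(e^{2\pi i/m},e^{-2\pi i/m})$, so $X=0$ at each centre. By (4), $|dX-dx|=o(1)$ everywhere, and $|dX-dx|=o(1/m)$ where $|x|\le1/m$. Integrate the latter bound, and use the first bound of (4) where $|x|\ge1/m$. This gives
$$|X-x|\le o(1/m)\min(|x|,1). \tag{7}$$

Suppose $X(p)=X(p')$. On $\{|x|\ge\frac14\}$, the surface $x(\Sigma)$ is embedded with a tubular neighbourhood of width $c/m$. So if $|x(p)|\ge\frac12$, the points $p,p'$ are at intrinsic distance $o(1/m)$. The map $X$ is injective on such balls, and so $p=p'$.

Otherwise both points lie in the flat discs, and $X$ is injective on each disc. For points in different discs,
$$|x(p)-x(p')|\ge\frac cm\big(|x(p)|+|x(p')|\big).$$
By (7), both points must then be centres. The same inequality, together with $|dX-dx|=o(1/m)$ at the centres, gives transversality. ∎

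**Remark.** Some self-intersection is unavoidable in Theorem A. Suppose an embedded oriented Lagrangian surface has finitely many ends, all asymptotic to round cylinders along distinct rays. Cap each end with a hemisphere. The normal field $J\partial_t$, where $\partial_t$ is the outward axial direction, extends over the caps without zeros. So the normal Euler number of the capped surface is minus the Euler characteristic of the original one. This number vanishes for every closed oriented embedded surface in $\mathbb R^4$.

## 4. Proof of Theorem B

Put $N=n-1$, $\varepsilon=N^{-1/2}$ and $L=\log N$. In this section, $o(1)$ refers to $N\to\infty$.

### 4.1. Reduction to a surface

Let $\Sigma\subset\mathbb C^2$ be a connected properly embedded solution of (1). Suppose that $|z_2|$ is bounded away from zero on $\Sigma$, and that $\Sigma$ is invariant under $z_2\mapsto e^{2\pi i/N}z_2$. Define
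$$M=\Big\{(z_1,\varepsilon z_2e^{i\sigma_1},\dots,\varepsilon z_2e^{i\sigma_N}):(z_1,z_2)\in\Sigma,\ \sum\sigma_j=0\Big\}\subset\mathbb C^{N+1}.$$
This is the preimage of the embedded surface $\{(z_1,z_2^N):z\in\Sigma\}$ under the torus bundle
$$\{(z_1,u):|u_1|=\dots=|u_N|>0\}\to\mathbb C\times\mathbb C^*,\qquad(z_1,u)\mapsto(z_1,\varepsilon^{-N}u_1\cdots u_N).$$
So $M$ is connected and properly embedded.

The form $\lambda$ of $\mathbb C^{N+1}$ restricts on $M$ to the pullback of $\lambda|_\Sigma$. Thus $M$ is Lagrangian, and its angle is $\theta+(N-1)\phi_2+\text{const}$. By (1), $M$ is a shrinker. The half-cylinder $i^k\mathbb R_+\times\sqrt N S^1$ lifts to $i^k\mathbb R_+\times(S^1)^N$.

It therefore suffices to construct such a $\Sigma$ by applying Lemma 1 to a surface with these four ends.

Use coordinates $(s,y,\xi,\eta)$ defined by
$$\phi_1=s,\quad\mu_1=1+2\xi,\quad\phi_2=\varepsilon\eta,\quad\mu_2=N\nu,\quad\nu=1+2\varepsilon y .$$
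The Euclidean metric is $\mu_1ds^2+d\xi^2/\mu_1+dy^2/\nu+\nu\,d\eta^2$, and
$$d\Psi=d\xi+\frac{2y+\varepsilon}{\nu}\,dy .$$
Where $\nu\asymp1$, we have $\beta\asymp1+|y|+|z_1|$. The right side of (2) is $d\Theta-2(\xi\,ds+y\,d\eta)$.

For a function $G(s,y)$, consider the Lagrangian graph
$$\xi=\varepsilon G_s,\qquad\eta=-\varepsilon G_y. \tag{8}$$
On it, $\xi\,ds+y\,d\eta=\varepsilon\,dg$, where $g=G-yG_y$. Expanding
$$d\log z_1\wedge d\log z_2=\varepsilon\,(d\xi/\mu_1+i\,ds)\wedge(dy/\nu+i\,d\eta)$$
shows that a primitive of (2) is
$$E=\Theta-2\varepsilon g,\qquad\tan\Theta=-\frac{\varepsilon\,(G_{ss}+\mu_1\nu\,G_{yy})}{\mu_1-\varepsilon^2\nu\det D^2G}. \tag{9}$$
To first order in $\varepsilon$, this is $-\varepsilon\mathcal PG$, where
$$\mathcal P=\partial_s^2+\partial_y^2-2y\,\partial_y+2 .$$

### 4.2. A singular solution of $\mathcal PG=0$

Let $\zeta=s+iy\in\mathbb C/2\pi\mathbb Z$. Let $r$ be the distance to the four *punctures* $\frac\pi2\mathbb Z$. By symmetry, estimates need only be checked over the strip $0\le s\le\pi/4$, where $r=|\zeta|$. We write $F=O_*(a)$ if $r^j|D^jF|\le C_ja$ for all $j\ge0$.

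On the strip, put
$$B_\gamma=s\big(\tfrac\pi4-s\big)(100+y^2)^{-\gamma/2},\qquad\gamma=4,5 .$$
Then
$$\mathcal PB_\gamma\le\Big[-2+\frac{\pi^2}{64}\Big(\frac{\gamma(\gamma+1)}{100}+2\gamma+2\Big)\Big](100+y^2)^{-\gamma/2}\le-\frac1{10}(100+y^2)^{-\gamma/2}. \tag{10}$$

For $y\ne0$, define
$$G_0=\big(\tfrac\pi2-2s\big)|y|+\sum_{j\ge1}\frac{e^{-4j|y|}\sin4js}{4j^2}.$$
Summing the differentiated series gives
$$\partial_sG_0-i\,\partial_yG_0=-\log(2\sin2\zeta)\pmod{2\pi i}. \tag{11}$$
Thus $G_0$ continues to a multivalued harmonic function away from the punctures. Its branches differ by integer multiples of $2\pi y$.

The function $g_0=G_0-y\,\partial_yG_0$ is single-valued. It is odd about each line $s\in\frac\pi4\mathbb Z$ and decays exponentially. Near $0$ it equals $-s\log r$ plus a smooth function, so it is Hölder continuous.

Apply the exhaustion argument of Lemma 1 to $\mathcal P$, with barrier $B_5$. It gives a solution $G_1\in C^{2,1/2}_{\rm loc}$ of $\mathcal PG_1=-2g_0$ on the whole cylinder. This solution is odd about the same lines, and $G_1=O(|y|^{-5})$. Set $G=G_0+G_1$. Then $\mathcal PG=0$ away from the punctures.

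**Lemma 2.** *For a suitable choice of branch and a real constant $a$,*
$$G=-\operatorname{Re}(\zeta\log\zeta)+as+O_*(r^2)\quad\text{near }0, \tag{12}$$
$$G=\big(\tfrac\pi2-2s\big)|y|+\psi,\qquad|D^j\psi|\le C_j|y|^{-5}\quad\text{for }|y|\ge1. \tag{13}$$

*Proof.* By (11), $G_0$ has the form (12). Since $G_1$ is $C^2$ and odd in $s$, we have $G_1-a's=O(r^2)$ for some $a'$. Also $\mathcal P(G_1-a's)=O_*(1)$. Schauder estimates on balls of radius $r/2$ now give (12).

For (13), we know that $\mathcal P\psi=0$ and $\psi=O(|y|^{-5})$. For large $|y_0|$, the function $U(s,y,\tau)=\psi(s,y+y_0e^{2\tau})$ solves $U_\tau=\mathcal PU$ on $|y|\le1$, $-1\le\tau\le0$. The coefficients do not depend on $y_0$, so interior parabolic estimates give the derivative bounds. ∎

### 4.3. The approximate surface

Take the graph (8) over $|y|<1/(4\varepsilon)$, using all branches of $G$. Since $N\phi_2=-G_y$ modulo $2\pi$, it is an $N$-sheeted cover of the punctured domain. By (11), a loop around any puncture permutes the sheets cyclically. So the cover is connected and has one end over each puncture.

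By (11) and the symmetry of $G_1$, the graph is invariant under the group $\Gamma$ generated by
$$\phi\mapsto\phi+(0,\tfrac{2\pi}N),\qquad\phi\mapsto\phi+(\tfrac\pi2,\tfrac\pi N),\qquad\phi\mapsto(0,\tfrac\pi N)-\phi .$$
The fixed curves of the reflections are the curves over $s\in\frac\pi4\mathbb Z$. The group acts simply transitively on the $8N$ sheets over the complementary strips. We make two equivariant modifications.

**The bands.** Replace $\psi$ by $\chi(16\varepsilon|y|)\psi$. For $\pm y\ge1/(8\varepsilon)$, the graph is then a leg with direction $(-2,\pm N)$:
$$z_1=qe^{is},\qquad z_2=\sqrt{N\nu}\,e^{\pm2i(s-\pi/4)/N},\qquad q^2=1-4\varepsilon|y|,\qquad\nu=1\pm\tfrac12(1-q^2). \tag{14}$$
The parameters $(q,s+\pi)$ and $(-q,s)$ give the same point, up to a rotation of $z_2$ by $2\pi/N$. Hence adding the circle $q=0$ closes this leg into a smooth band, on which $q$ takes both signs.

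**The ends.** By (12),
$$e^{-(\xi+i\eta)/\varepsilon}=e^{1-a}\zeta\,(1+O_*(r)).$$
So near the puncture $0$, the surface is a single graph over the coordinates $(\xi,\eta)$, for $\xi/\varepsilon\ge C$. It is given by
$$s\,d\xi-y\,d\eta=\varepsilon\,dG^*,\qquad G^*=sG_s+yG_y-G=O_*(r).$$
The function $G^*$ is single-valued and odd. It is $O(e^{-\xi/\varepsilon})$, and so are all its derivatives in $(\xi/\varepsilon,\eta/\varepsilon)$.

Replace $G^*$ by $\chi(\xi/\varepsilon L)G^*$. This changes the surface only where $r\le C\varepsilon^2$. For $\xi\ge2\varepsilon L$, the surface is now the half-cylinder $s=y=0$. The primitive $\varepsilon g$ continues over the end as $\xi s-\varepsilon G^*$. Treat the other three punctures by symmetry.

The result is a connected equivariant proper Lagrangian $x:\Sigma\to\mathbb C^2$ without boundary, with $\frac12\le\nu\le\frac32$ and the four required ends. The function $E$ is globally defined and odd. It vanishes on the bands and the half-cylinders. We take
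$$\ell=\min\big(1,\sqrt{r^2+\varepsilon^2}\big),\qquad w=(\varepsilon/\ell)^{3/2}\beta^{-4}.$$
Since $\ell$ and $\beta$ are uniformly Lipschitz, the conditions on $\ell,\beta,w$ in (H1) hold.

### 4.4. Curvature and error

**Region I: $r\le2\varepsilon^{3/2}$.** After dilation by $1/\varepsilon$, the surface is a graph over a half-cylinder, with $C^k$ norm $O(\varepsilon^{1/2})$ for each $k$. Thus $|\nabla^jh|\le C_j\varepsilon^{-j-1}$ and
$$|E|+\varepsilon|\nabla E|=O(\varepsilon^{1/2}).$$
On the support of $E$ in this region, $w\asymp1$.

**Region II: $r\ge\varepsilon^{3/2}$ and $|y|\le1$.** Here $\mu_1-1$ and $\nu-1$ are $O_*(\varepsilon L)$. By (12), $d\xi+i\,d\eta=-\varepsilon\,d\zeta/\zeta+O_*(\varepsilon)$. So the induced metric is
$$(1+\varepsilon^2/r^2)\big(|d\zeta|^2+O_*(\varepsilon L)\big). \tag{15}$$
In the coordinate $\log\zeta$, this is comparable to $\ell^2$ times the flat metric, and all derivatives of $x$ are $O(\ell)$. Hence $|\nabla^jh|\le C_j\ell^{-j-1}$.

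By (12) and $\mathcal PG=0$, we have $g=O_*(1)$ and
$$G_{ss}+\mu_1\nu G_{yy}=-2g+O_*(\varepsilon L/r),$$
$$\mu_1-\varepsilon^2\nu\det D^2G=(1+\varepsilon^2/r^2)\big(1+O_*(\varepsilon L)\big).$$
Substituting in (9) gives $E=O_*(\varepsilon^2L/\ell)$. Therefore $|E|+\ell|\nabla E|\le C\varepsilon^{1/2}Lw$.

**Region III: $|y|\ge1$.** Here $w\asymp\varepsilon^{3/2}|y|^{-4}$ and $\rho\asymp1/|y|$.

For $|y|\le1/(8\varepsilon)$, the curvature and its derivatives are bounded. Also $\mu_1\ge\frac13$ and $\mu_1,\nu=1+O(\varepsilon|y|)$. So (9) and (13) give
$$E=-\varepsilon\,\mathcal P\big(\chi(16\varepsilon|y|)\psi\big)+O(\varepsilon^2|y|^{-4}).$$
The first term is $O(\varepsilon|y|^{-5})$ and is supported where $|y|\asymp1/\varepsilon$. The same estimates hold for first derivatives. Thus $|E|+|\nabla E|\le C\varepsilon^{1/2}w$.

On the leg (14), $E=0$. With $\Omega=q^2+4\varepsilon^2\nu$, the metric there is
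$$\Omega\Big(ds^2+\frac{dy^2}{\mu_1\nu}\Big)=\Omega\Big(ds^2+\frac{dq^2}{4\varepsilon^2\nu}\Big). \tag{16}$$
All derivatives of (14) in the coordinates $(s,q/\varepsilon)$ are $O(\sqrt\Omega)$. Hence $|\nabla^jh|\le C_j\Omega^{-(j+1)/2}$. Finally $\rho\le C\sqrt\Omega$, because either $|q|\ge\frac12$ or $|y|\ge3/(16\varepsilon)$.

This proves (H1), and (H3) with $\delta=C\varepsilon^{1/2}L=o(1)$.

### 4.5. The barrier

We define $W$ on one sheet over $0<s<\pi/4$, including its continuation along the end, and extend it by $\Gamma$-invariance. Let $\vartheta=\arg\zeta\in(-\frac\pi2,\frac\pi2)$. Put
$$F_1=AB_4+\chi(4r)\,r^{1/2}\cos\tfrac{3\vartheta}4,\qquad F_2=\chi(4r)(3-\vartheta^2),\qquad W_1=\varepsilon^{3/2}F_1+\varepsilon^2F_2 ,$$
where the constant $A$ is chosen below. In regions II and III we have $0\le W_1\le C\ell^2w$.

**Region II.** The flat Laplacian of $r^{1/2}\cos\frac{3\vartheta}4$ is $-\frac5{16}r^{-3/2}\cos\frac{3\vartheta}4$. By (10), for a fixed large $A$,
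$$r^2\mathcal PF_1\le-cr^{1/2},\qquad r^2\mathcal PF_2\le-2+Cr^2 .$$
Also $F_1=O_*(r^{1/2})$ and $F_2=O_*(1)$. By (15) and the formula for $d\Psi$,
$$(r^2+\varepsilon^2)PF=r^2\mathcal PF+O(\varepsilon L)\big(|F|+r|DF|+r^2|D^2F|\big).$$
It follows that $(r^2+\varepsilon^2)PW_1\le-c\,(\varepsilon^{3/2}r^{1/2}+\varepsilon^2)$. That is, $PW_1\le-cw$.

**Region III.** Here $W_1=A\varepsilon^{3/2}B_4$. It is smooth across $q=0$, since $y$ is a smooth even function of $q$. Consider first the exact leg (14), for all $1\le|y|\le1/(4\varepsilon)$. On it, (16) gives
$$\Omega\,PF=F_{ss}+\mu_1\nu F_{yy}-\big(2\mu_1y+O(\varepsilon)\big)F_y+2\Omega F .$$
We have $0\le\mu_1\le1$, $\mu_1\nu\le1$ and $\Omega\le1+6\varepsilon^2$. So the calculation in (10) gives $PB_4\le-c|y|^{-4}$, including at $q=0$ by continuity.

For $|y|\le1/(8\varepsilon)$, our surface differs from the leg by $O(\varepsilon|y|^{-5})$ in every $C^k$. This changes the coefficients of $P$ by $O(\varepsilon)$. Thus $PW_1\le-cw$ throughout region III.

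**Region I.** Our sheet is $|\eta|<\pi\varepsilon/2$. Put
$$W_2=(3\varepsilon^2-\eta^2)\,\mu_1^{-2},$$
so that $0\le W_2\le C\ell^2w$. On the exact half-cylinder, $P=\partial_t^2-t\,\partial_t+\partial_\eta^2+2$ with $t=|z_1|$. Hence $PW_2=(-2+O(\varepsilon^2))\mu_1^{-2}$ there. By the graph estimate for region I, $PW_2=(-2+o(1))\mu_1^{-2}\le-cw$ on the whole region.

**The overlap $\varepsilon^{3/2}\le r\le2\varepsilon^{3/2}$.** Here $\eta/\varepsilon=-\vartheta+O_*(r)$, so $W_1-W_2=O_*(\varepsilon^{9/4})$. Interpolate between $W_2$ and $W_1$ using $\chi(r/\varepsilon^{3/2})$. By (15), applying $P$ to the interpolation produces an error $O(\varepsilon^{1/4})$, while $w\asymp1$.

A fixed multiple of the resulting function satisfies (H2). Lemma 1 therefore gives an equivariant solution $X$ of (1).

### 4.6. Embeddedness

By (4), $|X-x|=o(\varepsilon)$ and $|dX-dx|=o(1)$. Since $|h|\le C/\varepsilon$, the map $X$ is injective on intrinsic balls of radius $c\varepsilon$. It remains to show that $|x(p)-x(p')|=o(\varepsilon)$ forces the intrinsic distance from $p$ to $p'$ to be $o(\varepsilon)$. There are three cases.

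*Case 1: $r(p)\le\varepsilon$.* Both points lie on the same end, in a part that is a single graph of bounded slope over a half-cylinder. The assertion follows.

*Case 2: $r(p)\ge\varepsilon$ and $|y(p)|\le1/(6\varepsilon)$.* The coordinates $(s,y,\xi,\eta)$ of the two points differ by $o(\varepsilon)$. Nearby, the sheets of (8) have bounded slope, and distinct sheets differ in $\eta$ by at least $2\pi\varepsilon$. So the points lie on the same sheet, at distance $o(\varepsilon)$.

*Case 3: $|y(p)|\ge1/(6\varepsilon)$.* Both points lie on a band (14). Their angles $\phi_2$ differ by $o(1/N)$, so we may choose parameters with $s-s'=o(1)$. Then $|qe^{is}-q'e^{is'}|=o(\varepsilon)$ gives
$$|q||s-s'|+|q-q'|=o(\varepsilon).$$
By (16), changing $s$ to $s'$ traces a path of length $o(\varepsilon)$. Changing $q$ to $q'$ traces a path of length at most $|q-q'|$ plus the variation of $|z_2|$ along it. If $qq'\ge0$, this variation is $\big||z_2|-|z_2'|\big|=o(\varepsilon)$. If $qq'<0$, then $q,q'=o(\varepsilon)$, and the variation is $O((q^2+q'^2)/\varepsilon)=o(\varepsilon)$.

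Thus $X$ is a proper embedding. By §4.1 and the discussion of ends in §2, its lift $M$ has all the properties in Theorem B. ∎
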